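\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\per}{Per}

\begin{document}

\title[An optimal nucleus in the liquid drop model]{A localization inequality and a short proof of the existence of an optimal nucleus in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Lieb proved that among all subsets of $\R^3$ there is one for which surface area plus Coulomb energy, divided by volume, is smallest. We give a short proof of this theorem. An average over the translates of a ball shows that every almost optimal set contains an almost optimal subset of controlled diameter and of volume at most $24$. Repeating this on dyadic scales produces an increasing chain of sets whose union is optimal. The proof needs neither concentration compactness nor the non-existence of large nuclei.
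\end{abstract}

\maketitle

\section{Introduction and main result}

Gamow's liquid drop model \cite{Ga} describes an atomic nucleus as a uniformly charged, incompressible fluid. One of its predictions is that some nucleus is more tightly bound, per particle, than or as tightly bound as every other. The purpose of this note is to derive this prediction by an elementary argument. We first fix the notation.

A nucleus is a measurable set $\Omega\subset\R^3$ with $0<|\Omega|<\infty$, and its volume plays the role of the number of nucleons. Its energy is
$$
\cE(\Omega):=\per\Omega+D(\Omega)\,,
\qquad
D(\Omega):=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|}\,,
$$
where $\per\Omega$ is the perimeter, defined in \eqref{eq:per} below. For $A>0$ we put
$$
E(A):=\inf\{\cE(\Omega):\ |\Omega|=A\}\,,\qquad e(A):=\frac{E(A)}{A}\,.
$$
The following facts are known.
\begin{enumerate}
\item[(a)] For small $A$ the infimum $E(A)$ is attained by a ball.
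\item[(b)] For large $A$ it is not attained.
\item[(c)] The function $e$ has a global minimum at some $A_*>0$, and $E(A_*)$ is attained.
\end{enumerate}
Fact (a) is due to Kn\"upfer and Muratov \cite{KnMu}, and (b) to them and to Lu and Otto \cite{LuOt}. Frank, Killip and Nam \cite{FrKiNa} found a short proof of (b) for $A>8$. Fact (c) is the theorem of Frank and Lieb \cite[Thm.~3.2]{FrLi}; the optimal volumes are also studied in \cite{KnMuNo}. Recently Chodosh and Gianocca \cite{ChGi} determined the sharp thresholds in (a) and (b) and concluded that the optimal nucleus in (c) is a ball of volume $5/2$. That conclusion takes (c) as an input, quoted from \cite{FrLi}.

Here we give a new proof of (c) (see Theorem \ref{main}). The difficulty is that a minimizing sequence for $\cE(\Omega)/|\Omega|$ may have unbounded volume and may break into many distant pieces. Frank and Lieb first impose the constraint $|\Omega|\leq A$. They solve the constrained problem by means of a compactness result up to translations, a lemma that separates the convergent part of a sequence from the escaping part, and the asymptotic additivity of the Coulomb energy. They then use (b) to remove the constraint. The simplest proof that we know of is this one, with \cite{FrKiNa} supplying (b).

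We replace all of these steps by one inequality, valid for every set of finite energy (Proposition \ref{local}). It is applied repeatedly, with balls of radii $2^n,2^{n-1},\ldots,1$. The resulting sets are nested, so a single translation places each of them in a ball whose radius does not depend on $n$. Compactness is therefore needed only in bounded domains, and the part of a set that has been cut away never has to be estimated.

The inequality has two sources. Localizing a quotient by averaging over the translates of a cut-off goes back to Lieb \cite{Li}. It is used in \cite[Prop.~2.1]{FrLi}, and a localization of the perimeter to boxes appears in \cite{EmFrKo}. The observation that, on average, a cut releases Coulomb energy proportional to the \emph{square} of the volume is due to Frank, Killip and Nam \cite{FrKiNa}, who cut minimizers by planes. What we believe to be new is the combination of the two ideas in a form that can be iterated, and the existence proof by nested sets.

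The proof of (c) is contained in Sections \ref{sec:local} and \ref{sec:appl}. Section \ref{sec:further}, which is not needed for it, treats other dimensions and kernels.

\section{Localization to a ball}\label{sec:local}

We write $B_R(a)$ for the open ball with center $a$ and radius $R$, and $B_R:=B_R(0)$. The notation $\Omega_n\to\Omega$ means that $|\Omega_n\Delta\Omega|\to0$. The perimeter is
\begin{equation}\label{eq:per}
\per\Omega:=\sup\Big\{\int_\Omega\Div F\,dx:\ F\in C^1_c(\R^3,\R^3)\,,\ |F|\leq1\Big\}\,.
\end{equation}
We use three textbook facts.
\begin{enumerate}
\item[(i)] \emph{Isoperimetry} \cite[Thm.~14.1]{Ma}. If $|\Omega|<\infty$, then $\per\Omega\geq(36\pi)^{1/3}|\Omega|^{2/3}$.
\item[(ii)] \emph{Compactness} \cite[Thm.~12.26]{Ma}. A sequence of subsets of a fixed ball with bounded perimeters has a convergent subsequence.
\item[(iii)] \emph{Lower semicontinuity.} If $\Omega_n\to\Omega$, then $\per\Omega\leq\liminf\per\Omega_n$ by \eqref{eq:per}, and $D(\Omega)\leq\liminf D(\Omega_n)$ by Fatou's lemma. Likewise, \eqref{eq:per} gives $\per\Omega\leq\liminf\|\nabla v_n\|_1$ if the $v_n$ are smooth and converge to $\chi_\Omega$ in $L^1$.
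\end{enumerate}
For $0<|\Omega|<\infty$ we abbreviate
$$
\rho(\Omega):=\frac{\cE(\Omega)}{|\Omega|}\,.
$$

\begin{proposition}\label{local}
Let $0<|\Omega|<\infty$, $\cE(\Omega)<\infty$ and $R>0$. Then there is an $a\in\R^3$ such that $S:=\Omega\cap B_R(a)$ has positive measure and
\begin{equation}\label{eq:local}
\rho(S)+\frac{|S|}{4R}\leq\rho(\Omega)+\frac3R\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Omega_a:=\Omega\cap B_R(a)$. We shall show that
\begin{align}
\int_{\R^3}|\Omega_a|\,da&=|B_R|\,|\Omega|\,,\label{eq:vol}\\
\int_{\R^3}\per\Omega_a\,da&\leq|B_R|\Big(\per\Omega+\frac3R|\Omega|\Big)\,,\label{eq:surf}\\
\int_{\R^3}\Big(D(\Omega_a)+\frac{|\Omega_a|^2}{4R}\Big)da&\leq|B_R|\,D(\Omega)\,.\label{eq:coul}
\end{align}
(The integrands are lower semicontinuous in $a$ by (iii), hence measurable.) Together these give
$$
\int_{\R^3}\Big(\cE(\Omega_a)+\frac{|\Omega_a|^2}{4R}-\Big(\rho(\Omega)+\frac3R\Big)|\Omega_a|\Big)da\leq0\,.
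$$
The integrand vanishes where $|\Omega_a|=0$, and by \eqref{eq:vol} the remaining $a$ form a set of positive measure. So the integrand is non-positive for some $a$ with $|\Omega_a|>0$, and division by $|\Omega_a|$ yields \eqref{eq:local}.

Identity \eqref{eq:vol} is Fubini's theorem. To prove \eqref{eq:surf}, let $u_n$ and $w_n$ be standard mollifications of $\chi_\Omega$ and $\chi_{B_R}$. They take values in $[0,1]$, and mollification preserves the integral and does not increase the total variation. The product rule therefore gives
\begin{align*}
\int_{\R^3}\big\|\nabla\big(u_n\,w_n(\cdot-a)\big)\big\|_1\,da
&\leq\|w_n\|_1\|\nabla u_n\|_1+\|\nabla w_n\|_1\|u_n\|_1\\
&\leq|B_R|\per\Omega+|\Omega|\per B_R\,.
\end{align*}
For every $a$ we have $u_n\,w_n(\cdot-a)\to\chi_{\Omega_a}$ in $L^1$. Since $\per B_R=3|B_R|/R$, inequality \eqref{eq:surf} follows from (iii) and Fatou's lemma.

Finally, with $t:=|x-y|/(2R)$, the left side of \eqref{eq:coul} equals
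$$
\frac12\iint_{\Omega\times\Omega}\frac{1+t}{|x-y|}\,|B_R(x)\cap B_R(y)|\,dx\,dy\,.
$$
A line parallel to $x-y$ meets the two balls in intervals of the same length $\ell\leq2R$, shifted against each other by $2Rt\geq\ell t$. Their overlap thus has length at most $(1-t)_+\,\ell$. Integrating over these lines, we obtain $|B_R(x)\cap B_R(y)|\leq(1-t)_+|B_R|$. As $(1+t)(1-t)_+\leq1$, this proves \eqref{eq:coul}.
\end{proof}

\section{Application to the liquid drop model}\label{sec:appl}

\subsection{Results}

Let
$$
e_*:=\inf_{A>0}e(A)=\inf\{\rho(\Omega):\ 0<|\Omega|<\infty\}\in[0,\infty)\,.
$$
The following is \cite[Thm.~3.2]{FrLi}.

\begin{theorem}[Frank--Lieb]\label{main}
There are a number $A_*>0$ and a set $\Omega_*\subset\R^3$ with $|\Omega_*|=A_*$ such that $e(A_*)=e_*$ and $\cE(\Omega_*)=E(A_*)$.
\end{theorem}

As in \cite{FrLi}, the theorem determines the energy per particle of very large systems.

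\begin{corollary}
One has $e(kA_*)=e_*$ for every $k\in\N$, and $\lim_{A\to\infty}e(A)=e_*$.
\end{corollary}

\begin{proof}
Write $A=kA_*+s$ with $0\leq s<A_*$, and set $E(0):=0$. The subadditivity $E(A+A')\leq E(A)+E(A')$ (see \cite{LuOt}) gives $e_*A\leq E(A)\leq e_*kA_*+E(s)$. Both claims follow, since $E(s)$ is at most the energy of a ball of volume $A_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $\rho(\Omega)\leq e_*+3/R$. The set $S\subset\Omega$ from Proposition \ref{local} lies in a ball of radius $R$. Since $\rho(S)\geq e_*$, inequality \eqref{eq:local} implies
\begin{equation}\label{eq:step}
\rho(S)\leq e_*+\frac6R\qquad\text{and}\qquad 0<|S|\leq24\,.
\end{equation}
In particular, $S$ satisfies the assumption we made on $\Omega$, with $R/2$ in place of $R$.

For each $n\in\N$ we choose a set with $\rho\leq e_*+3\cdot2^{-n}$ and apply this step successively with $R=2^n,2^{n-1},\ldots,1$. We obtain sets
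$$
S_{n,0}\subset S_{n,1}\subset\dots\subset S_{n,n}
$$
such that $S_{n,k}$ lies in a ball of radius $2^k$ and satisfies \eqref{eq:step} with $R=2^k$. We translate the whole chain so that $0\in S_{n,0}$. Then, for $0\leq k\leq n$,
\begin{equation}\label{eq:chain}
S_{n,k}\subset B_{2^{k+1}}\,,\qquad
\delta\leq|S_{n,k}|\leq24\,,\qquad
\cE(S_{n,k})\leq\big(e_*+6\cdot2^{-k}\big)|S_{n,k}|\,.
\end{equation}
Here $\delta:=36\pi/(e_*+6)^3$, and the lower bound on the volume holds because, by (i), $(36\pi/|S_{n,k}|)^{1/3}\leq\rho(S_{n,k})\leq e_*+6$.

All these sets have perimeter at most $24(e_*+6)$. By (ii) and a diagonal argument, there is a subsequence of $n$'s along which $S_{n,k}\to S_k$ for every $k$. Up to null sets we have $S_0\subset S_1\subset\cdots$, and by (iii) the $S_k$ inherit the bounds \eqref{eq:chain}. Hence $\Omega_*:=\bigcup_kS_k$ has volume $A_*\in[\delta,24]$, and $S_k\to\Omega_*$. Using (iii) once more, we find
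$$
e_*A_*\leq E(A_*)\leq\cE(\Omega_*)\leq\liminf_{k\to\infty}\big(e_*+6\cdot2^{-k}\big)|S_k|=e_*A_*\,.
$$
Equality holds throughout, which proves the theorem.\qed

\section{Further remarks about Riesz kernels}\label{sec:further}

In this section $\Omega\subset\R^d$ with $d\geq2$, and $\cE$, $\rho$ and $e_*$ are defined with the kernel $|x-y|^{-\lambda}$, $0<\lambda<d$, in place of $|x-y|^{-1}$. Frank and Lieb remark that their theorem persists for $\lambda<2$. The averaging argument also gives this extension, including the endpoint $\lambda=2$. For $\lambda>1$ the energy released by a cut no longer controls the volume directly. We make up for this with the usual density and connectedness arguments, as in \cite{KnMu,LuOt}. The way they are combined with the averaging follows the proof of non-existence for $\lambda\leq2$ by Frank and Nam \cite{FrNa}.

\begin{proposition}
If $d\geq2$, $0<\lambda<d$ and $\lambda\leq2$, then $\rho$ attains its infimum.
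\end{proposition}

\begin{proof}
Facts (i)--(iii) hold in $\R^d$, with (i) in the form $\per\Omega\geq c_d|\Omega|^{1-1/d}$. The proofs of \eqref{eq:vol}--\eqref{eq:coul} carry over and, with $W(S):=\iint_{S\times S}|x-y|^{1-\lambda}\,dx\,dy$, give
\begin{equation}\label{eq:riesz}
\int_{\R^d}\Big(\cE(\Omega_a)+\frac{W(\Omega_a)}{4R}\Big)da\leq|B_R|\Big(\cE(\Omega)+\frac dR|\Omega|\Big)\,.
\end{equation}
For $L\geq1$ let $\mu_L$ be the infimum of $\rho$ over subsets of $B_L$. It is attained, by (i)--(iii). Dropping $W$ in \eqref{eq:riesz} and taking $R$ large shows that $e_*$ is approached by bounded sets, so $\mu_L\downarrow e_*$ as $L\to\infty$. It therefore suffices to show that a minimizer $\Omega$ for $\mu_L$ lies, up to a null set, in a ball whose radius $L_0\geq 1$ is independent of $L$. Indeed, then $\mu_{L_0}=e_*$.

We have $\cE(S)\geq\mu_L|S|$ for all $S\subset\Omega$, with equality for $S=\Omega$. Thus \eqref{eq:riesz} implies $\int W(\Omega_a)\,da\leq4d\,|B_R|\,|\Omega|$. Since $|B_R(x)\cap B_R(y)|/|B_R|\to1$ as $R\to\infty$, Fatou's lemma gives $W(\Omega)\leq4d\,|\Omega|$. Hence the support $K$ of the measure $\chi_\Omega\,dx$ contains a point $x_0$ with
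\begin{equation}\label{eq:point}
\int_\Omega|y-x_0|^{1-\lambda}\,dy\leq4d\,.
\end{equation}

For $x\in K$ and $r>0$ put $S_r:=\Omega\cap B_r(x)$ and $m(r):=|S_r|>0$. For almost every $r$ one has $\per S_r+\per(\Omega\setminus S_r)=\per\Omega+2m'(r)$; see \cite[Lemma~15.12 and Thm.~16.3]{Ma}. Combining this with $\cE(\Omega\setminus S_r)\geq\mu_L|\Omega\setminus S_r|$, we get
\begin{equation}\label{eq:cut}
2m'(r)\geq\big(\cE(S_r)-\mu_Lm(r)\big)+\iint_{S_r\times(\Omega\setminus S_r)}\frac{dy\,dz}{|y-z|^\lambda}\,.
\end{equation}
This has two consequences. First, $2m'\geq c_dm^{1-1/d}-\mu_1m$, so that $(m^{1/d})'\geq c_d/(4d)$ as long as $m^{1/d}\leq c_d/(2\mu_1)$. Therefore $|\Omega\cap B_1(x)|\geq\eta$ for all $x\in K$, with $\eta>0$ independent of $L$. Second, take $x=x_0$ and let $r_0:=\max_{y\in K}|y-x_0|$. For $0<r<r_0$ the first term on the right of \eqref{eq:cut} is non-negative and the second is positive. So $m'>0$ almost everywhere on $(0,r_0)$, and the compact set $K$ meets every sphere $\partial B_r(x_0)$ with $0<r<r_0$.

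For each integer $1\leq j<r_0/2$ choose $x_j\in K$ with $|x_j-x_0|=2j$. The balls $B_1(x_j)$ are disjoint, and $|y-x_0|^{1-\lambda}\geq1/(2j+1)$ on $B_1(x_j)$ because $\lambda\leq2$. Now \eqref{eq:point} yields
$$
\eta\sum_{1\leq j<r_0/2}\frac1{2j+1}\leq4d\,,
$$
which bounds $r_0$ independently of $L$.
\end{proof}

\end{document}
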